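\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{On the eventual regularity of generalized quasi-geostrophic
equations by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the equation
\[
 \partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\beta\theta=0,\quad
 u=\Lambda^\alpha\mathcal R^\perp\theta,\quad x\in\R^2,
\]
with $\nu>0$ and $\alpha\in\,]0,1[$. Miao and Xue proved that for
$\beta\in\,]2\alpha,\alpha+1]$ its vanishing viscosity solutions are smooth
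for small and for large times. We derive their theorem from a single $L^2$
estimate with the Fourier weight $\min\{|\xi|,N(t)\}^{2s}$, where the cutoff
$N(t)$ reaches infinity in finite time. The estimate needs no relation
between $\alpha$ and $\beta$, and it gives eventual regularity for $L^2$
data. We also include a short proof of global well-posedness for
$\beta\in\,]\alpha+1,2]$.
\end{abstract}

\section{Introduction}

Our subject is the Cauchy problem for the generalized quasi-geostrophic
equation on $\R^2$,
\begin{equation}\label{gQG}
 \partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\beta\theta=0,\qquad
 u=\Lambda^\alpha\mathcal R^\perp\theta,\qquad \theta(0)=\theta_0 .
\end{equation}
Here $\theta$ is real valued, $\nu>0$, $\alpha\in\,]0,1[$,
$\beta\in\,]0,2]$, $\Lambda=\sqrt{-\Delta}$, and
$\mathcal R^\perp=(-\mathcal R_2,\mathcal R_1)$, where $\mathcal R_j$ has
symbol $-i\xi_j/|\xi|$. The symmetry
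$\theta\mapsto\lambda^{\beta-\alpha-1}\theta(\lambda^\beta t,\lambda x)$
preserves the norm of $\dot H^{s_c}$, where
\[
 s_c:=2+\alpha-\beta>0 .
\]
Comparison with the $L^\infty$ maximum principle makes the equation
subcritical, critical or supercritical according as $\beta$ is larger than,
equal to or smaller than $\alpha+1$.

We first recall what is known in the classical case $\alpha=0$. Global
regularity at $\beta=1$ is due to Kiselev, Nazarov and Volberg \cite{KNV}
and to Caffarelli and Vasseur \cite{CV}; see \cite{Cas} for a recent short
proof. For $\beta<1$, Silvestre \cite{Sil} showed by De Giorgi's method that
weak solutions become smooth after a finite time if $\beta$ is close to $1$.
The whole range $\beta\in\,]0,1[$ was reached by Dabkowski \cite{Dab}, who
used duality, and by Kiselev \cite{Kis}, who used time-dependent moduli of
continuity. The simplest earlier proof known to us is that of Coti Zelati
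and Vicol \cite{CZV}. It combines a maximum principle for weighted finite
differences, a nonlinear lower bound for $\Lambda^\beta$, and a pointwise
splitting of the singular integral defining $u$.

For $\alpha\in\,]0,1[$, Miao and Xue \cite{MX} obtained global
well-posedness when $\beta>\alpha+1$, and local and eventual regularity when
$\beta\in\,]2\alpha,\alpha+1]$, by extending Kiselev's method. Also with
moduli of continuity, Lazar and Xue \cite{LX} proved eventual regularity for
data in $L^1\cap L^2$ and a class of velocities that includes the case
$\alpha<\beta\le1$. These proofs of eventual regularity have two stages: one
first finds an eventual H\"older bound, and then applies a separate
regularity criterion of the type in \cite{CW}.

In this article both stages, and the short-time theory as well, are replaced
by one weighted energy inequality. As in \cite{MX}, solutions are
constructed through the viscous problem
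\begin{equation}\label{app}
 \partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\beta\theta
 -\epsilon\Delta\theta=0,\qquad u=\Lambda^\alpha\mathcal R^\perp\theta .
\end{equation}
The first statement provides the approximate solutions. Its case
$\epsilon=0$ is Theorem 1.1 of \cite{MX}.

\begin{theorem}\label{thm1}
Let $\nu>0$, $\alpha\in\,]0,1[$, $\beta\in\,]0,2]$ and $\epsilon\ge0$, and
suppose that $\beta>\alpha+1$ or $\epsilon>0$. For each $\theta_0\in H^m$,
$m>2$, equation \eqref{app} has a unique solution
$\theta\in\CC([0,\infty[;H^m)$ with $\theta(0)=\theta_0$. It belongs to
$L^2_{\rm loc}([0,\infty[;H^{m+\beta/2})$ and to
$\CC^\infty(]0,\infty[;H^s)$ for every $s$, hence to
$\CC^\infty(]0,\infty[\times\R^2)$.
\end{theorem}

Given $\theta_0\in L^2$ and $\epsilon\in\,]0,1]$, let $\theta^\epsilon$ be
the solution of \eqref{app} with datum $\theta_0^\epsilon$. Here
$\theta_0^\epsilon$ is the convolution of $\theta_0$ with a nonnegative
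mollifier of scale $\epsilon$, or is $\theta_0$ itself if $\theta_0\in H^m$
for some $m>2$. In either case
$|\hat\theta_0^\epsilon|\le|\hat\theta_0|$. The family $\theta^\epsilon$ is
bounded in $L^\infty(]0,\infty[;L^2)$, and any weak-$*$ limit along a
sequence $\epsilon\to0$ is called a \emph{vanishing viscosity solution}. For
$\beta\ge2\alpha$ it is a weak solution of \eqref{gQG} in the usual sense
(Proposition \ref{prop weak}). The zero datum gives the zero solution; for
all other data we have the main result.

\begin{theorem}\label{thm2}
Let $\nu>0$, $\alpha\in\,]0,1[$, $\beta\in\,]0,\alpha+1]$, and let $\theta$
be a vanishing viscosity solution with datum $0\ne\theta_0\in L^2(\R^2)$.
\begin{enumerate}
\item[(1)] We have $\theta\in\CC^\infty(]T_2,\infty[\times\R^2)$, where
\[
 T_2=C(\alpha,\beta)\,\nu^{-1}
 \big(\norm{\theta_0}_{L^2}/\nu\big)^{\beta/s_c}.
\]
\item[(2)] If $\theta_0\in H^m$ with $m>s_c$, there is $T_1\in\,]0,T_2]$,
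depending only on $\nu,\alpha,\beta,\theta_0$, such that
$\theta\in\CC^\infty(]0,T_1[\times\R^2)$.
\end{enumerate}
On these time intervals $\theta$ solves the equation in \eqref{gQG}
classically.
\end{theorem}

If $\beta>2\alpha$ then $s_c<2$. Thus Theorem \ref{thm2} contains the main
result of \cite{MX} (Theorem 1.2 there), which assumes
$\beta\in\,]2\alpha,\alpha+1]$ and $\theta_0\in H^m$, $m>2$.

The proof follows the energy
\[
 E(t)=\int_{\R^2}\min\{|\xi|,N(t)\}^{2s}\,|\hat\theta(t,\xi)|^2\dd\xi .
\]
If $N(0)$ is small, then $E(0)$ is small, however large $\theta_0$ is. The
weight is constant above $N$, so interactions among three frequencies larger
than $N$ cancel, just as they do in the $L^2$ identity. Every remaining
interaction contains a mode below $N$, and such modes are controlled by $E$.
The dissipation absorbs these interactions, and it also allows $N$ to grow
at the rate $N'\approx\nu N^{1+\beta}$. Hence $N$ becomes infinite at a
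finite time, at which $E$ is the square of the $\dot H^s$ norm.

Section \ref{sec pre} collects two standard inequalities. The differential
inequality for $E$ is proved in Section \ref{sec GC}. Theorems \ref{thm1}
and \ref{thm2} are proved in Sections \ref{sec global} and \ref{sec evt},
and the Appendix verifies the weak formulation.

\begin{remark}
The idea of a cutoff scale that shrinks to zero in finite time, together
with the differential equation for it, comes from Kiselev \cite{Kis}. It is
used in \cite{MX,CZV,LX}, and our $1/N(t)$ is its counterpart. Sobolev
weights flattened above a frequency $N$, and the symmetrization of the
resulting multilinear forms, are familiar from the $I$-method \cite{CKSTT}.
Time-dependent Fourier cutoffs and weights go back to Schonbek \cite{Sch}
and Foias and Temam \cite{FT}. For control of the nonlinearity by low modes
see \cite{CS,Dai}, and for superpositions of high-frequency energies see
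\cite{Ri}. The additional cancellation for singular velocities was exploited
through commutators in \cite{CCCGW} and in \cite{JKM}, where local
well-posedness and smoothing in critical Sobolev spaces are established. Our
contribution is the observation that the flattened weight with a moving
cutoff yields eventual regularity from the $L^2$ bound alone. We have not
found this argument in the literature.
\end{remark}

\begin{remark}
The maximum principle enters only in Theorem \ref{thm1}, and none of the
bounds uniform in $\epsilon$ uses it. Those bounds hold verbatim for smooth
solutions with $\alpha=0$ and $\beta\in\,]0,1]$. On the other hand, our
$T_2$ does not tend to zero as the critical case is approached, so we do not
recover that additional feature of \cite{CZV,LX}. For $\beta<2\alpha$ we
make no claim about the sense in which the limit solves \eqref{gQG} outside
its intervals of smoothness.
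\end{remark}

\section{Preliminaries}\label{sec pre}

We use the unitary Fourier transform
$\hat f(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}f(x)\dd x$. We write
$\norm{f}_{\dot H^s}=\norm{|\xi|^s\hat f}_{L^2}$, and $\langle\cdot,\cdot\rangle$
is the $L^2$ inner product. The notation $X\lesssim Y$ means $X\le CY$.

A solution of \eqref{app} is called \emph{smooth} if it belongs to
$\CC([0,\infty[;L^2)$ and to $\CC^\infty(]0,\infty[;H^s)$ for every $s$.
Since $\operatorname{div}u=0$, it satisfies
\begin{equation}\label{energy}
 \norm{\theta(t)}_{L^2}^2+2\nu\int_0^t\norm{\theta}_{\dot H^{\beta/2}}^2\dd\tau
 \le\norm{\theta(0)}_{L^2}^2 .
\end{equation}

The size of the modes below $r$ will be measured by
\[
 A_f(r):=\int_{|\xi|\le r}|\xi|^{1+\alpha}|\hat f(\xi)|\dd\xi .
\]
For $0\le\sigma<2+\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 A_f(r)\le C_\sigma\,r^{2+\alpha-\sigma}
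 \Big(\int_{|\xi|\le r}|\xi|^{2\sigma}|\hat f|^2\dd\xi\Big)^{1/2},\qquad
 C_\sigma:=\Big(\frac{\pi}{2+\alpha-\sigma}\Big)^{1/2}\ge C_0 .
\end{equation}

The following product estimate is needed only for Theorem \ref{thm1}.

\begin{lemma}\label{lem prod}
Let $F(f,g):=\operatorname{div}(g\,\Lambda^\alpha\mathcal R^\perp f)$. For
$s>2$ and $f,g\in H^s$,
\[
 \norm{F(f,g)}_{H^{s-1-\alpha}}\lesssim
 \norm{f}_{L^\infty}\norm{g}_{H^s}+\norm{g}_{L^\infty}\norm{f}_{H^s}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks and
$S_j=\sum_{-1\le k<j}\Delta_k$ (see \cite[Chapter 2]{BCD}). With
$v=\Lambda^\alpha\mathcal R^\perp f$ we have
\[
 gv=\sum_{j\ge-1}h_j,\qquad h_j:=S_jv\,\Delta_jg+S_{j+1}g\,\Delta_jv .
\]
Bernstein's inequality on each homogeneous dyadic shell gives
$\norm{S_jv}_{L^\infty}\lesssim\sum_{k=-\infty}^j2^{k\alpha}\norm{f}_{L^\infty}
\lesssim2^{j\alpha}\norm{f}_{L^\infty}$. Therefore
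\[
 \norm{h_j}_{L^2}\lesssim2^{j\alpha}\big(\norm{f}_{L^\infty}\norm{\Delta_jg}_{L^2}
 +\norm{g}_{L^\infty}\norm{\Delta_jf}_{L^2}\big).
\]
The spectrum of $h_j$ lies in a ball of radius $C2^j$, so
$\norm{\Delta_k(gv)}_{L^2}\lesssim\sum_{j\ge k-C}\norm{h_j}_{L^2}$. Since
$s-\alpha>0$, Young's inequality for series yields
$\norm{gv}_{H^{s-\alpha}}^2\lesssim\sum_j2^{2j(s-\alpha)}\norm{h_j}_{L^2}^2$,
and the lemma follows.
\end{proof}

\section{The Truncated Weight and the General Estimate}\label{sec GC}

For an exponent $s>0$ and a final time $T>0$, define on $0\le t<T$
\begin{gather}
 N(t):=\Big(\frac{2s}{\beta\nu(T-t)}\Big)^{1/\beta},\qquad
 w(t,\xi):=\min\{|\xi|,N(t)\}^{2s},\label{weight}\\
 E(t):=\int_{\R^2}w(t,\xi)\,|\hat\theta(t,\xi)|^2\dd\xi,\notag
\end{gather}
and put $E(T):=\norm{\theta(T)}_{\dot H^s}^2$. Note that
\begin{equation}\label{Ebasic}
 E(t)\le N(t)^{2s}\norm{\theta(t)}_{L^2}^2,\qquad
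 E(t)\le\norm{\theta(t)}_{\dot H^s}^2 .
\end{equation}
All bounds in Section \ref{sec evt} come from the next statement.

\begin{proposition}\label{prop GC}
Let $\theta$ be a smooth solution of \eqref{app} with $\epsilon\ge0$. Then
$E$ is continuous on $[0,T]$ and differentiable on $]0,T[$, and
\begin{equation}\label{key}
 E'(t)\le E(t)\sup_{0<r\le N(t)}\big(4^sA_{\theta(t)}(r)-\nu r^\beta\big).
\end{equation}
\end{proposition}

It rests on a bound for the transport term that sees only the modes below
the cutoff.

\begin{lemma}\label{lem tri}
Let $s,N>0$ and $w(\xi)=\min\{|\xi|,N\}^{2s}$. If
$\theta\in\bigcap_kH^k$ is real valued and
$u=\Lambda^\alpha\mathcal R^\perp\theta$, then
\[
 \big|\langle u\cdot\nabla\theta,w(D)\theta\rangle\big|\le
 \frac{4^s}{2\pi}\int_{\R^2}A_\theta\big(\min\{|\xi|,N\}\big)\,
 w(\xi)\,|\hat\theta(\xi)|^2\dd\xi .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop GC}]
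Continuity follows from dominated convergence. At $t=T$ we use that
$w(t,\xi)\uparrow|\xi|^{2s}$ and that $\theta$ is continuous there with
values in $H^s$. On compact subintervals of $]0,T[$ the weight is bounded
and Lipschitz in $t$, uniformly in $\xi$, and $\partial_tw$ exists off the
circle $|\xi|=N(t)$. We may thus differentiate under the integral:
\[
 E'=\int\big(\partial_tw-2\nu|\xi|^\beta w-2\epsilon|\xi|^2w\big)
 |\hat\theta|^2\dd\xi-2\langle u\cdot\nabla\theta,w(t,D)\theta\rangle .
\]
By \eqref{weight}, $2sN'/N=\nu N^\beta$. So $\partial_tw$ equals $0$ for
$|\xi|<N$ and $\nu N^\beta w$ for $|\xi|>N$, and in both cases
$\partial_tw\le\nu|\xi|^\beta w$. We drop the term containing $\epsilon$
and apply Lemma \ref{lem tri} to get
\[
 E'\le\int\Big(4^sA_\theta\big(\min\{|\xi|,N\}\big)-\nu|\xi|^\beta\Big)
 w\,|\hat\theta|^2\dd\xi .
\]
Since $|\xi|\ge\min\{|\xi|,N\}$, this implies \eqref{key}.
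\end{proof}

\begin{proof}[Proof of Lemma \ref{lem tri}]
Let $\Gamma$ be the set of triples $(\xi_1,\xi_2,\xi_3)\in(\R^2)^3$ with
$\xi_1+\xi_2+\xi_3=0$. We give it the measure
$\mathrm{d}\xi_1\mathrm{d}\xi_2$, which is invariant under permutations of
the indices. Write
\[
 k_j=|\xi_j|,\qquad a_j=k_j^{\alpha-1},\qquad w_j=w(\xi_j),\qquad
 \hat\theta_j=\hat\theta(\xi_j).
\]
Since $\hat u=-i|\xi|^{\alpha-1}\xi^\perp\hat\theta$, Plancherel's theorem
gives the absolutely convergent integral
\[
 I:=\langle u\cdot\nabla\theta,w(D)\theta\rangle
 =\frac1{2\pi}\int_\Gamma(\xi_1^\perp\cdot\xi_2)\,a_1w_3\,
 \hat\theta_1\hat\theta_2\hat\theta_3 .
\]
On $\Gamma$, a permutation of the indices multiplies
$\xi_1^\perp\cdot\xi_2$ by its sign. Splitting $\Gamma$ according to the six
orderings of $k_1,k_2,k_3$ and relabelling, we find
\begin{equation}\label{sym}
 I=\frac1{2\pi}\int_{\Gamma\cap\{k_1\le k_2\le k_3\}}
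 (\xi_1^\perp\cdot\xi_2)\,\mathcal D\,\hat\theta_1\hat\theta_2\hat\theta_3,
\end{equation}
where
\[
 \mathcal D=\det\begin{pmatrix}a_1&1&w_1\\a_2&1&w_2\\a_3&1&w_3\end{pmatrix}
 =(a_1-a_2)(w_3-w_2)-(a_2-a_3)(w_2-w_1).
\]

If $k_1\ge N$, then $w_1=w_2=w_3$ and $\mathcal D=0$. In general, put
$x=k_1/k_2\le1$. The triangle inequality gives $k_2\le k_3\le(1+x)k_2$, and
therefore
\begin{align*}
 0&\le a_1-a_2\le a_1, &
 0&\le w_3-w_2\le\big((1+x)^{2s}-1\big)w_2\le4^sx\,w_2,\\
 0&\le w_2-w_1\le w_2, &
 0&\le a_2-a_3\le\big(1-(1+x)^{\alpha-1}\big)a_2\le x\,a_1 .
\end{align*}
Thus $\mathcal D$ is a difference of two numbers in $[0,4^sx\,a_1w_2]$. As
$|\xi_1^\perp\cdot\xi_2|\le k_1k_2$, we obtain
\[
 |(\xi_1^\perp\cdot\xi_2)\,\mathcal D|\le
 4^s\,k_1^{1+\alpha}\,w_2\,\mathbf 1_{\{k_1\le N\}} .
\]
Insert this in \eqref{sym} and use
$w_2|\hat\theta_2\hat\theta_3|\le\frac12\sum_{j=2,3}w_j|\hat\theta_j|^2$.
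In the $j$-th term take $(\xi_1,\xi_j)$ as coordinates on $\Gamma$. There
$k_1\le\min\{k_j,N\}$, so the integral of $k_1^{1+\alpha}|\hat\theta_1|$ in
$\xi_1$ is at most $A_\theta(\min\{k_j,N\})$. This proves the lemma.
\end{proof}

\section{Global well-posedness for $\beta\in\,]\alpha+1,2]$ or
$\epsilon>0$}\label{sec global}

Under the hypotheses of Theorem \ref{thm1} the equation is semilinear, and
the argument is the usual one. Constants in this section may depend on
$\epsilon$. Let $L=\nu\Lambda^\beta-\epsilon\Delta$. Set $\gamma=\beta$ if
$\epsilon=0$ and $\gamma=2$ otherwise. Then $\gamma>1+\alpha$,
$\gamma\ge\beta$, and the symbol of $L$ is at least $c|\xi|^\gamma$ for some
$c>0$. Consequently
\begin{equation}\label{heat}
 \norm{e^{-tL}f}_{H^{s+\rho}}\lesssim(1+t^{-\rho/\gamma})\norm{f}_{H^s},
 \qquad\rho\ge0 .
\end{equation}

\emph{Step 1: local solution.} In the class $\CC([0,T];H^m)$ the problem is
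equivalent to
\[
 \theta(t)=e^{-tL}\theta_0-\int_0^te^{-(t-\tau)L}F(\theta,\theta)(\tau)\dd\tau .
\]
By Lemma \ref{lem prod}, the embedding $H^m\subset L^\infty$, and
\eqref{heat} with $\rho=1+\alpha$, the bilinear term has norm
$\lesssim T^{1-(1+\alpha)/\gamma}$ on this class for $T\le1$. The contraction
principle gives a unique maximal solution $\theta\in\CC([0,T^*[;H^m)$, whose
$H^m$ norm is unbounded if $T^*<\infty$.

\emph{Step 2: smoothness.} Fix $0<\delta<\gamma-1-\alpha$. Suppose that
$\theta\in\CC(]0,T^*[;H^s)$ for some $s\ge m$. Start the integral equation
at an arbitrary positive time, and use Lemma \ref{lem prod} and \eqref{heat}
with $\rho=1+\alpha+\delta<\gamma$. This gives
$\theta\in\CC(]0,T^*[;H^{s+\delta})$. By induction and the equation,
$\theta\in\CC^\infty(]0,T^*[;H^s)$ for every $s$.

\emph{Step 3: global bound.} For $2\le q<\infty$ and $0<\beta\le2$ one has
$\int|\theta|^{q-2}\theta\,\Lambda^\beta\theta\dd x\ge0$ \cite{CC}. Since
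$\operatorname{div}u=0$, all these $L^q$ norms of $\theta$ are nonincreasing,
and so $\norm{\theta(t)}_{L^\infty}\le\norm{\theta_0}_{L^\infty}$. Put
$\kappa=(1+\alpha)/2<\gamma/2$. Lemma \ref{lem prod} with $s=m+\kappa$ gives
\begin{align*}
 \frac12\frac{\mathrm d}{\mathrm dt}\norm{\theta}_{H^m}^2
 +c\norm{\Lambda^{\gamma/2}\theta}_{H^m}^2
 &\le\norm{F(\theta,\theta)}_{H^{m-\kappa}}\norm{\theta}_{H^{m+\kappa}}
 \le C\norm{\theta_0}_{L^\infty}\norm{\theta}_{H^{m+\kappa}}^2\\
 &\le\frac c2\norm{\Lambda^{\gamma/2}\theta}_{H^m}^2+C'\norm{\theta}_{H^m}^2,
\end{align*}
with $C'$ independent of $t$. By Gronwall's inequality, $T^*=\infty$ and
$\theta\in L^2_{\rm loc}([0,\infty[;H^{m+\gamma/2})$. Theorem \ref{thm1} is
proved. \qed

\section{Eventual regularity for $\beta\in\,]0,\alpha+1]$}\label{sec evt}

Throughout this section $\sigma$ is an exponent with
$s_c<\sigma<2+\alpha$, and
\[
 b:=2+\alpha-\sigma\in\,]0,\beta[,\qquad p:=\frac{\beta}{\beta-b},\qquad
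 M:=\norm{\theta_0}_{L^2}.
\]
By \eqref{energy}, $\norm{\theta^\epsilon(t)}_{L^2}\le M$ for all $t$ and
$\epsilon$. We shall use the inequality
\begin{equation}\label{young}
 Xr^b-\nu r^\beta\le\nu(X/\nu)^p,\qquad X,r\ge0,
\end{equation}
which holds because the left side is positive only if $r^{\beta-b}<X/\nu$.
No constant below depends on $\epsilon$.

\subsection{A regularity criterion}

\begin{proposition}\label{prop crit}
Let $J\subset\,]0,\infty[$ be an open interval, and suppose that
$\norm{\theta^\epsilon(t)}_{\dot H^\sigma}\le Y$ for all $t\in J$ and
$\epsilon\in\,]0,1]$. Then every vanishing viscosity solution belongs to
$\CC^\infty(J\times\R^2)$ and solves the equation in \eqref{gQG} there.
\end{proposition}

\begin{proof}
Let $s>0$ be arbitrary, and let $t_0<T$ be points of $J$. By \eqref{CS},
$A_{\theta^\epsilon(t)}(r)\le C_\sigma Yr^b$ on $J$. Hence \eqref{key} and
\eqref{young} give $E'\le BE$ on $]t_0,T[$, where
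$B=\nu(4^sC_\sigma Y/\nu)^p$. With \eqref{Ebasic} this yields
\[
 \norm{\theta^\epsilon(T)}_{\dot H^s}^2\le e^{B(T-t_0)}E(t_0)\le
 e^{B(T-t_0)}\Big(\frac{2s}{\beta\nu(T-t_0)}\Big)^{2s/\beta}M^2 .
\]
So on each compact interval $J'\subset J$ the family $\theta^\epsilon$ is
bounded in every $H^s$. For $s>2$ the space $H^s$ is an algebra, so
differentiating \eqref{app} repeatedly in time shows that the same is true
of each $\partial_t^j\theta^\epsilon$. By Sobolev embedding and the
Arzel\`a--Ascoli theorem, any weak-$*$ convergent sequence $\theta^\epsilon$
converges in $\CC^\infty_{\rm loc}(J\times\R^2)$, and its limit $\theta$ is
smooth. Moreover $u^\epsilon$ and $\Lambda^\beta\theta^\epsilon$ converge
weakly in $L^2(J';L^2)$ to $\Lambda^\alpha\mathcal R^\perp\theta$ and
$\Lambda^\beta\theta$. We can therefore pass to the limit in \eqref{app}.
\end{proof}

\subsection{Proof of local and eventual regularity}

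It remains to bound the $\dot H^\sigma$ norm for large and for small times.

\begin{theorem}\label{thm bound}
Let $K:=4^\sigma C_\sigma$ and $\epsilon\in\,]0,1]$.
\begin{enumerate}
\item[(1)] For every
$T>T_2:=\dfrac{2\sigma}{\beta\nu}\Big(\dfrac{KM}{\nu}\Big)^{\beta/s_c}$,
\[
 \norm{\theta^\epsilon(T)}_{\dot H^\sigma}\le
 \Big(\frac{2\sigma}{\beta\nu T}\Big)^{\sigma/\beta}M .
\]
\item[(2)] If $Y:=\norm{\theta_0}_{\dot H^\sigma}<\infty$, then
$\norm{\theta^\epsilon(T)}_{\dot H^\sigma}\le2Y$ for
$0<T\le T_1:=\dfrac1\nu\Big(\dfrac{\nu}{2KY}\Big)^{p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop GC} to $\theta^\epsilon$ with $s=\sigma$ and
final time $T$. Use \eqref{CS} once with the exponent $0$ and once with the
exponent $\sigma$. Since $w(t,\xi)=|\xi|^{2\sigma}$ for $|\xi|\le N(t)$, we
get
\begin{equation}\label{two}
 4^\sigma A_{\theta^\epsilon(t)}(r)\le
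 K\min\big\{Mr^{2+\alpha},\;E(t)^{1/2}r^{b}\big\},\qquad 0<r\le N(t).
\end{equation}

(1) Define $R$ by $KMR^{s_c}=\nu$. The condition $T>T_2$ says exactly that
$N(0)<R$. At any time when $E(t)\le M^2R^{2\sigma}$, the right side of
\eqref{two} is at most
\[
 K\min\big\{Mr^{2+\alpha},\,MR^\sigma r^{b}\big\}
 =\nu r^\beta\min\big\{(r/R)^{s_c},\,(R/r)^{\sigma-s_c}\big\}\le\nu r^\beta,
\]
and so $E'(t)\le0$ by \eqref{key}. Initially
$E(0)\le M^2N(0)^{2\sigma}<M^2R^{2\sigma}$. Thus $E$ can never reach
$M^2R^{2\sigma}$, and it is nonincreasing on $[0,T]$. In particular
$E(T)\le M^2N(0)^{2\sigma}$, which is the assertion.

(2) By \eqref{Ebasic}, $E(0)\le Y^2$. As long as $E\le4Y^2$, the inequalities
\eqref{key}, \eqref{two} and \eqref{young} give
$E'\le\nu(2KY/\nu)^pE=E/T_1$, and hence $E\le eY^2<4Y^2$. By continuity this
bound holds on all of $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
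For (1), take $\sigma=2+\alpha-\beta/2$ and combine Theorem
\ref{thm bound}(1) with Proposition \ref{prop crit} on $J=\,]T_2,\infty[$.
For (2), take any $\sigma\in\,]s_c,2+\alpha[$ with $\sigma\le m$, and
combine Theorem \ref{thm bound}(2) with Proposition \ref{prop crit} on
$J=\,]0,T_1[$. Finally, replace $T_1$ by $\min\{T_1,T_2\}$.
\end{proof}

\section{Appendix}

For completeness we check that, in the range of \cite{MX}, the limits
considered above are weak solutions for all time.

\begin{proposition}\label{prop weak}
Let $\beta\in[2\alpha,2]$, and let $\theta$ be a vanishing viscosity
solution with datum $\theta_0\in L^2$. Then
$\theta\in L^\infty(]0,\infty[;L^2)\cap L^2(]0,\infty[;\dot H^{\beta/2})$,
and with $u=\Lambda^\alpha\mathcal R^\perp\theta$ we have, for all
$\phi\in\CC_c^\infty([0,\infty[\times\R^2)$,
\[
 \int_0^\infty\!\!\int_{\R^2}\theta\big(\partial_t\phi+u\cdot\nabla\phi
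 -\nu\Lambda^\beta\phi\big)\dd x\dd t+\int_{\R^2}\theta_0\,\phi(0)\dd x=0 .
\]
\end{proposition}

\begin{proof}
The stated regularity follows from \eqref{energy}. Fix $T$ such that $\phi$
vanishes for $t\ge T$. By \eqref{energy}, $\theta^\epsilon$ is bounded in
$L^2([0,T];H^{\beta/2})$. Since $\alpha\le\beta/2$, the velocities
$u^\epsilon$ are bounded in $L^2([0,T];L^2)$ and converge weakly to $u$
there. The products $u^\epsilon\theta^\epsilon$ are bounded in
$L^2([0,T];L^1)$, and $L^1\subset H^{-2}$, so $\partial_t\theta^\epsilon$ is
bounded in $L^2([0,T];H^{-3})$. By the Aubin--Lions lemma \cite{Tem},
$\theta^\epsilon\to\theta$ strongly in $L^2([0,T];L^2_{\rm loc})$. Hence
$\iint\theta^\epsilon u^\epsilon\cdot\nabla\phi\to\iint\theta u\cdot\nabla\phi$.
The other terms in the weak form of \eqref{app} are linear, and they
converge because $\theta^\epsilon\rightharpoonup\theta$ and
$\theta_0^\epsilon\to\theta_0$ in $L^2$.
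\end{proof}

\end{document}
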